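\documentclass[11pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand*\X{\mathcal{X}}

\title[Sparse squares and a question of Cassaigne]{Polynomial complexity, sparse squares, and a question of Cassaigne}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenfeld, Leemann, Moreira and Zelmanov proved that for every $a>1$ some infinite word has complexity $O(n^a)$ while the discrete derivative of its complexity is not $O(n^{a-1})$. We give a short proof with an explicit binary word: list all finite binary words, spread out their digits at exponentially growing distances, and write each resulting word twice.

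The derivative in this example reaches the order $n^{a-1}\log n$. A separate argument, adapted from Kempa and Kociumaka, shows that this order is the largest possible.
\end{abstract}

\maketitle

\section{Introduction}

For an infinite word $w=w_1w_2\cdots$ over a finite alphabet, write $p_w(n)$ for the number of its distinct factors of length $n$. This is the \emph{complexity function} of $w$, and $$p_w'(n)=p_w(n)-p_w(n-1)$$ is its \emph{discrete derivative}. A bound $p_w(n)=O(n^a)$ forces the average of $p_w'$ over $[n,2n]$ to be $O(n^{a-1})$. Cassaigne showed that for $a=1$ the individual values obey the same bound, and asked about larger exponents (see \cite{Cas96,Cas97}, and \cite[Section~1]{GLMZ} for the history).

\begin{ques} \label{ques:Cas}
Does the bound $p_w(n)=O(n^a)$ imply $p_w'(n)=O(n^{a-1})$?
\end{ques}

Greenfeld, Moreira and Zelmanov \cite{GMZ} disproved the related estimate $p_w'(n)=O(p_w(n)/n)$. Question \ref{ques:Cas} itself was then answered negatively, for every $a>1$, by Greenfeld, Leemann, Moreira and Zelmanov \cite[Theorem~1.2]{GLMZ}. Our purpose is to give a simpler proof of their theorem. We state it with the logarithmic gain that their proof also yields, and with two letters in place of their three.

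\begin{thm} \label{thm:main}
Let $a>1$ be a real number. There are a word $w\in\{0,1\}^{\mathbb{N}}$ and a constant $\delta>0$ such that
$$p_w(n)=O(n^a)\ \ \ \text{and}\ \ \ p_w'(n)\geq \delta\, n^{a-1}\log n\ \ \text{for infinitely many}\ n.$$
In particular, $p_w'(n)\neq O(n^{a-1})$.
\end{thm}

The word in \cite{GLMZ} is the limit of a nested construction, in which the blocks of each level are substituted into a De Bruijn sequence of an implicitly defined order. Its complexity is estimated in three ranges of lengths, and a large value of $p_w'$ is located by comparing two values of $p_w$ and averaging.

Our word is given by a single formula, and the proof has two steps. First, all short factors occur early, so $p_w(n)$ is bounded by the length of one prefix. Second, in a square $vv$, the word between the two copies of a letter of $v$ is followed by that letter but does not depend on it. Thus $2^k$ squares, each with $k$ freely chosen digits, produce $k2^{k-1}$ factors that can be continued in two ways. The extra factor $k$ is the logarithm in the theorem.

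Several ingredients have precedents. Separating free letters by runs of zeros is the basic device of \cite{GLMZ}. Exponentially spaced free positions appear in Section~4.2 of that paper, for a different problem. Listing all words in order of length goes back to Champernowne \cite{Ch}, and Shallit \cite[Section~6]{Sh} concatenates zero-padded palindromes level by level in his study of palindrome complexity. Kempa and Kociumaka \cite[Section~4.1]{KK} gain a logarithm in a lower bound for the Burrows--Wheeler transform by reading a padded list of binary words across the boundaries of its entries; our use of squares is similar.

\medskip

The simpler example is also extremal. For $a>1$, the following improves the bound $p_w'(n)=O(n^{3a-3})$, which is due to Cassaigne (see \cite[Section~1]{GLMZ}).

\begin{thm} \label{thm:sharp}
If $a>1$ and $w$ is an infinite word with $p_w(n)=O(n^a)$, then $$p_w'(n)=O(n^{a-1}\log n).$$
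\end{thm}

The key count in its proof is that of \cite[Lemma~3.1]{KK}, transferred from finite strings to subshifts. Theorem \ref{thm:main} is proved in Section \ref{sec:construction} and does not depend on Theorem \ref{thm:sharp}, which is proved in Section \ref{sec:sharp}. We do not treat the results of \cite{GLMZ} on Rauzy graphs and strict ergodicity.

\section{Preliminaries on factors}

A \emph{factor} of a word is a finite block of consecutive letters in it. A factor $u$ of $w\in\{0,1\}^{\mathbb{N}}$ is \emph{right special} if both $u0$ and $u1$ are factors of $w$. Every other factor has exactly one extension by a letter on the right, which gives the standard identity
\begin{equation} \label{eq:special}
p_w'(n)=\big|\{\text{right special factors of}\ w\ \text{of length}\ n-1\}\big|.
\end{equation}

\noindent \emph{Conventions.} The length of a word $u$ is $|u|$, and $u^m$ is the concatenation of $m$ copies of $u$. Products of words are concatenations from left to right, and a product over $\{0,1\}^k$ is taken in lexicographic order. Logarithms are to base $2$.

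\section{Words of polynomial complexity and large derivative} \label{sec:construction}

Fix $a>1$, and put
$$\lambda=2^{1/(a-1)}>1,\qquad d_k=k+\lfloor\lambda^k\rfloor\quad (k\geq 1).$$
Then $2\lambda=\lambda^a$ and $d_1<d_2<\cdots$. For $x=x_1\cdots x_k\in\{0,1\}^k$, let
$$[x]=(1\,x_1\,0^{d_1})\,(1\,x_2\,0^{d_2})\cdots(1\,x_k\,0^{d_k}).$$
The length $\ell_k$ of $[x]$ depends only on $k$. Summing a geometric series, we get
\begin{equation} \label{eq:sizes}
\lambda^k\leq d_k\leq \ell_k=O(\lambda^k).
\end{equation}
Our word is
$$w=\prod_{k\geq 1}\ \prod_{x\in\{0,1\}^k}[x]^2=[0]^2\,[1]^2\,[00]^2\,[01]^2\,[10]^2\,[11]^2\,[000]^2\cdots.$$
Let $P_k$ be the prefix of $w$ formed by the squares $[x]^2$ with $|x|\leq k$. There are fewer than $2^{k+1}$ of these, so
\begin{equation} \label{eq:prefix}
|P_k|\leq 2^{k+2}\ell_k=O\big((2\lambda)^k\big)=O(\lambda^{ak}).
\end{equation}

\begin{lem} \label{lem:upper}
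Every factor of $w$ of length at most $d_k$ occurs in $P_{k+1}$.
\end{lem}

\begin{proof}
If $|x|>k$, then $[x]$ consists of $[x_1\cdots x_k]$ followed by words $1c0^d$ with $c\in\{0,1\}$ and $d>d_k$. Hence $w=P_kz_1z_2\cdots$, where each $z_j$ is either some $[y]$ with $|y|=k$, or such a word $1c0^d$. Note that $P_k$ and all the $z_j$ end with $0^{d_k}$.

Consider an occurrence of a word $u$ with $|u|\leq d_k$. If it ends in $P_k$, we are done. Otherwise it ends in some $z_j$, and then $u$ is a factor of $0^{d_k}z_j$. If $z_j=[y]$, then $0^{d_k}z_j$ is a suffix of $[y]^2$, which occurs in $P_k$. If $z_j=1c0^d$, then $u$ is already a factor of $0^{d_k}1c0^{d_k}$. This word occurs in $[yc]$ for any $y\in\{0,1\}^k$, and hence in $P_{k+1}$.
\end{proof}

\begin{lem} \label{lem:lower}
For every $k\geq 1$, we have $p_w'(\ell_k)\geq k2^{k-1}$.
\end{lem}

\begin{proof}
Choose $1\leq i\leq k$ and the $k-1$ digits $x_j$ with $j\neq i$. Whatever the value of $x_i$, the part of $[x]^2$ strictly between the two copies of the digit $x_i$ is
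$$u=0^{d_i}\,\Big(\prod_{i<j\leq k}1\,x_j\,0^{d_j}\Big)\Big(\prod_{1\leq j<i}1\,x_j\,0^{d_j}\Big)\,1.$$
This word has length $\ell_k-1$ and is followed in $[x]^2$ by $x_i$. Both values of $x_i$ are allowed, so $u$ is right special.

Since $u$ begins with $0^{d_i}1$, it determines $i$. Once $i$ is known, the digits $x_j$ with $j\neq i$ can be read from fixed positions of $u$. Our $k2^{k-1}$ choices therefore give distinct words, and \eqref{eq:special} applies.
\end{proof}

\begin{exmpl}
For $a=2$ we have $d_1=3$, $d_2=6$ and $\ell_2=13$. The four words of length $12$ given by Lemma \ref{lem:lower} for $k=2$ are
$$000\,1x_2\,000000\,1\ \ \ \text{and}\ \ \ 000000\,1x_1\,000\,1\qquad (x_1,x_2\in\{0,1\}).$$
\end{exmpl}

\begin{proof}[{Proof of Theorem \ref{thm:main}}]
Given $n\geq 1$, take $k$ with $\lambda^{k-1}\leq n<\lambda^k$. Then $n\leq d_k$, so Lemma \ref{lem:upper} and \eqref{eq:prefix} give
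$$p_w(n)\leq |P_{k+1}|=O(\lambda^{ak})=O(n^a).$$
Next let $n=\ell_k$ for any $k\geq 1$. By \eqref{eq:sizes} we have $n^{a-1}=O(2^k)$ and $\log n=O(k)$, so Lemma \ref{lem:lower} gives
$$p_w'(n)\geq k2^{k-1}\geq \delta\, n^{a-1}\log n$$
with $\delta>0$ independent of $k$.
\end{proof}

\begin{rem}
The word can be made recurrent, so that each factor occurs infinitely often. Let $P_0$ be empty, and take instead $$P_k=P_{k-1}^2\prod_{x\in\{0,1\}^k}[x]^2,\qquad w=\lim_{k\to\infty}P_k.$$ Then $|P_k|=2^{k+1}(\ell_1+\cdots+\ell_k)$ is still $O(\lambda^{ak})$, and Lemma \ref{lem:lower} is unaffected. The proof of Lemma \ref{lem:upper} has one more case, $z_j=P_k$, in which $0^{d_k}z_j$ occurs in the prefix $P_k^2$ of $P_{k+1}$.
\end{rem}

\section{Optimality of the logarithmic factor} \label{sec:sharp}

Let $\Sigma$ be a finite alphabet and let $T$ be the shift on $\Sigma^{\mathbb{N}}$. A \emph{subshift} is a non-empty closed set $\X\subseteq\Sigma^{\mathbb{N}}$ with $T(\X)\subseteq\X$. Its factors are the prefixes of its points, and $p_\X(n)$ counts those of length $n$.

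\begin{prop} \label{prop:sharp}
Let $\X$ be a subshift with $T(\X)=\X$, and write $p=p_\X$. For every $n\geq 1$,
$$p'(n+1)\leq \frac{p(3n)}{n}\,\big(1+2\log p(n)\big).$$
\end{prop}

\begin{proof}
Order $\X$ lexicographically. A \emph{gap} is a pair $\xi<\eta$ in $\X$ with no point of $\X$ strictly between them, and its \emph{depth} is the length of their longest common prefix. The points having a given factor as a prefix form an interval of $\X$. This interval is closed, so it has a least and a greatest point. The gaps of depth less than $m$ are thus the $p(m)-1$ gaps between consecutive intervals given by the factors of length $m$. Hence exactly $p'(m+1)$ gaps have depth $m$.

Call a gap $(\xi,\eta)$ \emph{reducible} if $c\xi,c\eta\in\X$ for some letter $c$. In that case $(c\xi,c\eta)$ is again a gap, since the shift of a point between $c\xi$ and $c\eta$ would lie between $\xi$ and $\eta$. So the reducible gaps of depth $m$ inject into the gaps of depth $m+1$. Let $I$ be the number of irreducible gaps with depth in $[n,2n)$. Iterating the injection gives $p'(n+1)\leq p'(m+1)+I$ for $n\leq m<2n$, and summing over these $m$ gives
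\begin{equation} \label{eq:average}
np'(n+1)\leq p(2n)+nI.
\end{equation}

We bound $I$ following \cite[Lemma~3.1]{KK}. For $|u|\leq n$, let $N(u)$ be the number of factors of length $n$ that end with $u$. If $v=v_1\cdots v_{3n}$ is a factor and $1\leq j\leq n$, call the pair $(v,j)$ \emph{light} when
$$2N(v_j\cdots v_n)\leq N(v_{j+1}\cdots v_n).$$
As $j$ runs from $1$ to $n+1$, the quantity $N(v_j\cdots v_n)$ is non-decreasing, starting at $1$ and ending at $p(n)$. It doubles at most $\log p(n)$ times, so there are at most $p(3n)\log p(n)$ light pairs.

Now take one of the $I$ irreducible gaps $(\xi,\eta)$ and any $1\leq j\leq n$. Let $u$ be the common prefix of $\xi$ and $\eta$ of length $n-j$. Since $T(\X)=\X$, there are letters $b,c$ with $b\xi,c\eta\in\X$, and $b\neq c$ by irreducibility. Thus $N(bu)+N(cu)\leq N(u)$. Suppose that $2N(bu)\leq N(u)$; otherwise, use $c\eta$ in place of $b\xi$. Extend $b\xi$ by $j-1$ letters on the left to a point of $\X$, and let $v$ be the prefix of length $3n$ of that point. Then $v_j\cdots v_n=bu$, so $(v,j)$ is light.

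The word $v_{j+1}\cdots v_{3n}$ has length at least $2n$, which exceeds the depth of the gap, so it is a prefix of exactly one of $\xi,\eta$. The gap therefore lies at one of the two ends of the interval of points with this prefix. Hence each light pair arises from at most two gaps, and
$$nI\leq 2p(3n)\log p(n).$$
Substituting this in \eqref{eq:average} and using $p(2n)\leq p(3n)$ finishes the proof.
\end{proof}

\begin{proof}[{Proof of Theorem \ref{thm:sharp}}]
Let $\#$ be a new letter. Form $\X$ by adding the points $\#^iw$ ($i\geq 1$) and $\#\#\cdots$ to the closure of $\{T^iw\ |\ i\geq 0\}$. This is a subshift with $T(\X)=\X$. Its factors of length $n$ are those of $w$ together with the words $\#^iw_1\cdots w_{n-i}$ for $1\leq i\leq n$. So $p_\X(n)=p_w(n)+n=O(n^a)$, and Proposition \ref{prop:sharp} gives
$$p_w'(n)=p_\X'(n)-1=O(n^{a-1}\log n),$$
as required.
\end{proof}

\end{document}
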